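\documentclass[aps,pra,10pt,twocolumn]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{Collective oscillations of a trapped quantum gas with an arbitrary equation of state: sharp bounds and temperature dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The full hydrodynamic spectrum of a harmonically trapped gas is known in closed form for special equations of state at zero temperature and in the classical limit. We prove that a single dispersion law, which contains the polytropic results of both limits, bounds every compressional frequency from above and from below for a general equation of state and at any temperature where one-fluid hydrodynamics holds. The only inputs are the extreme values, over the cloud, of the ratio of specific heats and of the pressure derivative of the adiabatic bulk modulus. The bounds are sharp. They apply to 1D traps and to isotropic 2D and 3D traps, for every number of nodes and angular momentum, and they cover the internal waves as well as the sound modes. We also prove that, in the collisional regime, the sound frequencies of the ideal Fermi and Tonks-Girardeau gases decrease strictly with temperature, while those of the normal ideal Bose gas increase. The only exception is the breathing mode, which does not move. For the Lieb-Liniger gas we show that no hydrodynamic frequency exceeds the corresponding collisionless ideal gas value, at any coupling and temperature.
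\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Introduction}

Collective frequencies are among the most precisely measured properties of trapped atomic gases, and in the hydrodynamic regime they are fixed by the equation of state \cite{Stringari1996,Griffin1997,Menotti2002}. De Rosi and Stringari \cite{DeRosi2015} derived a closed equation for the velocity field which holds for either statistics and in any dimension. For a polytropic gas, whose pressure obeys $P\propto n^q$ at fixed entropy per particle, they solved it at $T=0$ and, in 1D, also in the classical limit.

Much less is known between these limits, or for other equations of state. Bruun and Clark \cite{Bruun1999} solved the classical 3D problem and found a branch of internal waves below the sound modes. Csord\'as and Graham \cite{Csordas2001} followed the spectrum of the ideal quantum gases numerically as a function of temperature. At $T=0$ a general equation of state can be fitted by solvable models \cite{Combescot2002,Fuchs2003} or treated perturbatively \cite{Astrakharchik2005}. At finite temperature one relies on numerical solutions \cite{Boettcher2011,Hu2014}, or on variational and sum rule estimates of the lowest modes \cite{Hou2013,Tey2013,DeRosi2016}. These estimates are often accurate, but they bound a frequency at most from above.

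In this paper we show that the polytropic spectra are the cases of equality in a pair of inequalities which hold for a general equation of state and for all compressional modes. The same method gives the sign of the frequency shifts produced by a change of temperature or atom number. To our knowledge neither result was available before.

Some of our tools come from the theory of atmospheres and stars. The use of the compression as the unknown, and polynomial solutions for special stratifications, go back to Lamb \cite{Lamb1932} and Pekeris \cite{Pekeris1938}; see also Refs.~\cite{Gough1993,Ogilvie1998,Makino2020}. The classification of modes is Cowling's \cite{Cowling1941}. Bounds of a different form on the higher eigenvalues of 1D diffusion operators are given in Ref.~\cite{Bonnefont2019}. The new step here is to compare two clouds at equal values of the ratio between the trap energy and $mc^2$, where $c$ is the local sound velocity, instead of at equal positions. In this variable the equation of state enters with coefficients of definite sign.

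In Sec.~\ref{Sec:EOS} we introduce the two thermodynamic coefficients that control the spectrum. In Sec.~\ref{Sec:hydrodynamics} we reduce hydrodynamics to one scalar equation, and in Sec.~\ref{Sec:surface} we classify its solutions. Sections~\ref{Sec:bounds} and \ref{Sec:monotonic} contain the bounds and the monotonicity results, which are applied to cigar and 1D traps in Sec.~\ref{Sec:1D}. The proofs are given in the Appendices.

\section{Equation of state and local polytropic coefficient}
\label{Sec:EOS}

We consider the potential $V_{ext}=m\omega_{ho}^2r^2/2$ in $d=1,2,3$ dimensions and set $m=\omega_{ho}=k_B=1$. For pancakes and cigars, $n$ and $P$ are the density and the pressure integrated over the tight directions \cite{DeRosi2015}. At equilibrium the temperature is uniform and the local chemical potential is $\mu=\mu_0-r^2/2$.

Let $c^2=(\partial P/\partial n)_{\bar s}$, with $\bar s$ the entropy per particle, and let $K=nc^2$ be the adiabatic bulk modulus. We define
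\begin{equation}
Q=\left(\frac{\partial K}{\partial P}\right)_T,\qquad
\gamma=\frac{(\partial P/\partial n)_{\bar s}}{(\partial P/\partial n)_T}=\frac{c_p}{c_v}\ge1 .
\label{Eq:Qgamma}
\end{equation}
For a polytropic gas $K=qP$, so that $Q=q$. Thus $Q$ plays the role of a local polytropic coefficient. At $T=0$ one has $\gamma=1$, and in the classical limit $\gamma=q$. The difference of the two coefficients is
\begin{equation}
b\equiv Q-\gamma=\left(\frac{\partial c^2}{\partial\mu}\right)_T .
\label{Eq:b}
\end{equation}
With the notation $y=r^2/c^2$ and $D=r\,d/dr$, the equilibrium condition $dP/dr=-nr$ gives
\begin{equation}
\begin{gathered}
D\ln n=-\gamma y,\qquad D\ln K=-Qy,\\
Dy=y(2+by).
\end{gathered}
\label{Eq:profile}
\end{equation}

We make two assumptions throughout.

(i) Inside the cloud $n$ and $K$ are smooth positive functions of $\mu$.

(ii) At the edge of the cloud, which may be at infinity, $n\to0$ and $y\to\infty$, while $Q$ and $\gamma$ tend to finite limits $Q_e>0$ and $\gamma_e$.

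Assumption (ii) says that the edge is a dilute gas. At $T>0$ this gas is classical and $c$ tends to a constant as $r\to\infty$. At $T=0$ the sound velocity vanishes at the Thomas-Fermi radius. Since $y\to\infty$, Eq.~\eqref{Eq:profile} implies $Q_e\ge\gamma_e$.

\section{Scalar hydrodynamic equation in a harmonic trap}
\label{Sec:hydrodynamics}

In our units the equation of Ref.~\cite{DeRosi2015} for a velocity field of frequency $\omega$ is
\begin{equation}
\omega^2{\bf v}=-\nabla\left(c^2\nabla\cdot{\bf v}-{\bf r}\cdot{\bf v}\right)+(\gamma-1)\,{\bf r}\,\nabla\cdot{\bf v}.
\label{Eq:v}
\end{equation}
It describes a superfluid at $T=0$ and a normal gas in the collisional regime. We look for regular solutions of finite energy with $\omega^2>0$.

The angular dependence is given by a harmonic $Y_l$, with
\begin{equation}
-r^2\nabla^2Y_l=L^2Y_l,\qquad L^2=l(l+d-2).
\end{equation}
In 2D, $l$ is the modulus of the angular momentum. In 1D, $l=0$ and $l=1$ label the even and odd density oscillations, and $L=0$ for both. We also set
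\begin{equation}
\begin{gathered}
\eta=L^2/\omega^2,\\
\kappa=\omega^2+d-2-\eta=\frac{(\omega^2-l)(\omega^2+l+d-2)}{\omega^2}.
\end{gathered}
\label{Eq:kappa}
\end{equation}

The convenient unknown is $u=K\,\nabla\cdot{\bf v}$, which measures the pressure change in a moving fluid element. We use the same symbol for its radial amplitude. For $\kappa\ne0$, Eq.~\eqref{Eq:v} is equivalent to (see Appendix~\ref{App:scalar})
\begin{equation}
-\nabla\cdot\left(\frac{\nabla u}{n}\right)=\left[\omega^2+d-2+(\gamma-1)\frac{L^2}{\omega^2}\right]\frac{u}{K},
\label{Eq:scalar}
\end{equation}
with $u\sim r^l$ at the origin and $\int d{\bf r}\,u^2/K<\infty$. No irrotationality is assumed: the rotational part of the flow produces the term in $\gamma-1$. Equation~\eqref{Eq:scalar} is the counterpart, for a harmonic trap, of the equation for the Lagrangian pressure used in stellar physics \cite{Gough1993,Makino2020}.

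\section{Surface modes and classification of the spectrum}
\label{Sec:surface}

The solutions with $\kappa=0$ are the surface modes ${\bf v}\propto\nabla(r^lY_l)$, $l\ge1$. They have $u=0$ and $\omega^2=l$ for every equation of state \cite{Stringari1996,Griffin1997,DeRosi2015}.

All the other modes are compressional. We label them by $j=1,2,\dots$, where $j-1$ is the number of nodes of $u$ at $r>0$. The surface frequency divides them into two branches (see Appendix~\ref{App:scalar}). For each pair $(j,l)$ there is exactly one \emph{sound mode}, with $\omega^2>l$. If $L>0$ and $\gamma$ is not identically equal to $1$, there is also exactly one \emph{internal wave}, with $\omega^2<l$. There are no other compressional modes. The breathing mode is the sound mode $j=1$, $l=0$.

\section{Bounds on the compressional frequencies}
\label{Sec:bounds}

If $Q$ and $\gamma$ are constant, Eq.~\eqref{Eq:scalar} is solved by polynomials multiplied by $K$, as in the problems of Lamb and Pekeris. The frequencies obey (see Appendix~\ref{App:bounds})
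\begin{equation}
\omega^2+(\gamma-1)\frac{L^2}{\omega^2}=A_j(Q,\gamma),
\label{Eq:dispersion}
\end{equation}
where
\begin{multline}
A_j(Q,\gamma)=(Q-\gamma)\,j\,(2j+2l+d-2)\\
+\gamma\,(2j+l+d-2)+2-d .
\label{Eq:A}
\end{multline}
For $L>0$ the two roots are
\begin{equation}
\Omega_\pm^2(Q,\gamma)=\frac12\left[A_j\pm\sqrt{A_j^2-4(\gamma-1)L^2}\right],
\label{Eq:Omega}
\end{equation}
and for $L=0$ we set $\Omega_+^2=A_j$. The choice $(Q,\gamma)=(q,1)$ gives the $T=0$ spectra of Ref.~\cite{DeRosi2015},
\begin{equation}
\Omega_+^2(q,1)=2j+l+(q-1)\,j\,(2j+2l+d-2).
\label{Eq:T0}
\end{equation}
The choice $(q,q)$ gives the classical 1D spectrum of the same work and, for $d=3$ and $q=5/3$, both branches of Ref.~\cite{Bruun1999}.

In a real gas $Q$ and $\gamma$ vary from the center to the edge. Suppose that throughout the cloud
\begin{equation}
Q_-\le Q\le Q_+,\qquad 1\le\gamma_-\le\gamma\le\gamma_+ .
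\label{Eq:range}
\end{equation}
Our main result, proved in Appendix~\ref{App:bounds}, is that \emph{every compressional mode $(j,l)$, of either branch, satisfies}
\begin{subequations}
\label{Eq:main}
\begin{align}
\omega^2+(\gamma_--1)\frac{L^2}{\omega^2}&\le A_j(Q_+,\gamma_-),\label{Eq:upper}\\
\omega^2+(\gamma_+-1)\frac{L^2}{\omega^2}&\ge A_j(Q_-,\gamma_+),\label{Eq:lower}
\end{align}
\end{subequations}
\emph{where the second line assumes $Q_->0$. Equality holds in either line if and only if $Q$ and $\gamma$ are identically equal to the constants in that line.} For the breathing mode $\gamma$ drops out, and the condition for equality concerns $Q$ alone.

Solving the inequalities for $\omega$, one finds for the sound modes
\begin{equation}
\Omega_+^2(Q_-,\gamma_+)\le\omega^2\le\Omega_+^2(Q_+,\gamma_-),
\label{Eq:sound}
\end{equation}
and for the internal waves
\begin{equation}
\Omega_-^2(Q_+,\gamma_-)\le\omega^2\le\Omega_-^2(Q_-,\gamma_+).
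\label{Eq:internal}
\end{equation}
For $L>0$ this last step uses $\Omega_-^2<l<\Omega_+^2$, which is equivalent to $A_j>A_0$. The condition always holds for the pair $(Q_+,\gamma_-)$. It holds for $(Q_-,\gamma_+)$ whenever $\gamma_+\le Q_-$, and otherwise it has to be checked from Eq.~\eqref{Eq:A}. Equations~\eqref{Eq:main} themselves do not require it.

Two special cases are worth noting. At $T=0$, every frequency of a gas with $Q>0$ is given \emph{exactly} by the polytropic law \eqref{Eq:T0}, with $q$ equal to the value of $Q$ at some point of the cloud. The point depends on the mode. This controls the error made when an effective polytropic index is used. For the breathing mode one has, at any temperature,
\begin{equation}
dQ_-+2-d\le\omega^2\le dQ_++2-d .
\label{Eq:breathing}
\end{equation}

There is also an upper bound which does not involve $Q$. For all sound modes and any constant $q$ (see Appendix~\ref{App:bounds}),
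\begin{equation}
K\le qP\ \text{in the cloud}\quad\Longrightarrow\quad\omega\le\Omega_+(q,1).
\label{Eq:KqP}
\end{equation}
In particular, no sound frequency of a polytropic gas can exceed its $T=0$ value.

\section{Dependence on temperature and atom number}
\label{Sec:monotonic}

The same method compares two real clouds. Consider a gas which is either at $T=0$, with any equation of state, or polytropic, at any fixed temperature. In Appendix~\ref{App:monotonic} we prove the following result.

\emph{If $c^2$ is a strictly convex function of $\mu$ along the isotherm, every sound frequency increases strictly with $\mu_0$, and hence with the atom number $N$, and every internal wave frequency decreases strictly. If $c^2$ is strictly concave, both trends are reversed.} The only exception is the breathing mode of a polytropic gas, which is fixed by Eq.~\eqref{Eq:breathing}.

For the ideal quantum gases $P=T^a p(\mu/T)$ and $q=a/(a-1)$. The values $a=3/2$, $2$, $5/2$, $3$ and $7/2$ describe the 1D, 2D, 3D, pancake and cigar regimes, respectively. The frequencies depend only on $\mu_0/T$, which decreases with $T$ at fixed $N$. In Appendix~\ref{App:ideal} we show that, for every $a>1$, $c^2(\mu)$ is increasing and strictly convex for fermions. For bosons with $\mu<0$ it is decreasing and strictly concave.

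It follows that \emph{heating an ideal Fermi gas lowers all its sound frequencies and raises all its internal wave frequencies, while heating a normal ideal Bose gas does the opposite}, the breathing mode again excepted. By Eq.~\eqref{Eq:b}, $\gamma$ varies monotonically from its central value $\gamma_0$ to the value $q$ at the edge. The resulting bounds are listed in Table~\ref{Tab:bounds}. For example, the second monopole mode ($j=2$, $l=0$) of a pancake of ideal fermions satisfies $6<\omega^2<12-4\gamma_0$ at every $T>0$.

The unitary Fermi gas behaves differently. Its virial expansion is $p\propto e^{\mu/T}+Be^{2\mu/T}+\dots$, with $B=3\sqrt2/8$ in 3D \cite{Hou2013}. Each transverse integration divides $B$ by $\sqrt2$. Hence
\begin{equation}
\gamma=q\,\frac{p\,p''}{p'^2}=q\left(1+Be^{\mu/T}+\dots\right)
\end{equation}
exceeds $q$ in the whole cloud at high temperature. By Eq.~\eqref{Eq:sound}, all the sound modes other than the breathing mode approach their classical frequency from below. Since their $T=0$ frequency lies above the classical one, none of them is monotonic in temperature. This extends to all these modes, in the cigar, pancake and isotropic 3D geometries, the behavior noted in Ref.~\cite{Tey2013} for the lowest higher-nodal mode of a cigar.

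\begin{table}
\caption{Bounds on the sound frequencies, and their trend with increasing temperature at fixed $N$ (breathing mode excluded). Here $\gamma_0$ is the value of $c_p/c_v$ at the trap center.}
\label{Tab:bounds}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & lower & upper & trend\\
\hline
any gas, $T=0$ & $\Omega_+(Q_-,1)$ & $\Omega_+(Q_+,1)$ & \\
polytropic gas & $\Omega_+(q,\gamma_+)$\footnotemark[1] & $\Omega_+(q,\gamma_-)$ & \\
ideal Fermi gas & $\Omega_+(q,q)$ & $\Omega_+(q,\gamma_0)$ & down\\
normal ideal Bose gas & $\Omega_+(q,\gamma_0)$\footnotemark[1] & $\Omega_+(q,q)$ & up\\
\end{tabular}
\end{ruledtabular}
\footnotetext[1]{If $A_j>\max(A_0,0)$; otherwise use Eq.~\eqref{Eq:lower}.}
\end{table}

\section{Cigar and 1D traps}
\label{Sec:1D}

In 1D it is customary to label a mode by the number $k=2j+l-1$ of nodes of the velocity. Restoring the axial frequency $\omega_z$, Eqs.~\eqref{Eq:main} become
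\begin{equation}
\begin{split}
\frac{\omega_k^2}{\omega_z^2}&\le1+\frac{k(k+1)}{2}Q_+-\frac{k(k-1)}{2}\gamma_-,\\
\frac{\omega_k^2}{\omega_z^2}&\ge1+\frac{k(k+1)}{2}Q_--\frac{k(k-1)}{2}\gamma_+ .
\end{split}
\label{Eq:1D}
\end{equation}

For a polytropic gas these relations turn a frequency into a thermodynamic measurement. For each $k\ge2$ the number
\begin{equation}
\gamma_k=q-\frac{2}{k(k-1)}\left(\frac{\omega_k^2}{\omega_z^2}-1-qk\right)
\end{equation}
is a value taken by $c_p/c_v$ somewhere in the cloud. For a normal unitary Fermi gas in a cigar trap, $\gamma_2=26/5-\omega_2^2/\omega_z^2$.

As an example which is not polytropic, take the interpolation $\mu=\hbar\omega_\perp\sqrt{1+4a_sn}$ between the 1D mean field and the cigar regimes of a condensate with scattering length $a_s$ \cite{Gerbier2004}. Here $c^2=(\mu^2-\hbar^2\omega_\perp^2)/2\mu$ is strictly concave. All the frequencies with $k\ge1$ therefore decrease with $N$, and
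\begin{equation}
1+\frac k4\left(1+\frac{\hbar^2\omega_\perp^2}{\mu_0^2}\right)<\frac{\omega_k^2}{(k+1)\,\omega_z^2}<1+\frac k2 .
\end{equation}

The Tonks-Girardeau gas has the thermodynamics of ideal 1D fermions. For every $k\ge2$ its hydrodynamic frequency decreases strictly with temperature and stays between the limiting values $(k+1)\omega_z$ and $\sqrt{3k+1}\,\omega_z$ of Ref.~\cite{DeRosi2015}.

Let us finally consider the Lieb-Liniger gas \cite{Lieb1963,Yang1969} at arbitrary coupling $g>0$ and temperature. By dimensional analysis its energy per particle is $n^2e(\zeta,\bar s)$, with $\zeta=g/n$. The thermal state minimizes the energy among all states of the same entropy, and the energy of any fixed state is a nondecreasing linear function of $g$. Hence $e'\ge0$ and $e''\le0$, where the primes are derivatives with respect to $\zeta$ at fixed $\bar s$. From $P=n^3(2e-\zeta e')$ we obtain
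\begin{equation}
K=3P-n^3\left(\zeta e'-\zeta^2e''\right)\le3P .
\end{equation}
Equation~\eqref{Eq:KqP} then gives
\begin{equation}
\omega_k\le(k+1)\,\omega_z
\label{Eq:LL}
\end{equation}
for all $k$, $g$ and $T$. The right-hand side is the spectrum of the collisionless ideal gas. The case $k=1$ is known from sum rules \cite{DeRosi2016}, and the next few modes were studied numerically in Ref.~\cite{Hu2014}. Like Eq.~\eqref{Eq:v}, these results assume local thermalization. A strictly integrable gas at $T>0$ is described instead by generalized hydrodynamics \cite{GHD}.

\section{Conclusions}
\label{Sec:Conclusions}

We have shown that the two-parameter law \eqref{Eq:dispersion} encloses the whole compressional spectrum of a harmonically trapped gas, for a general equation of state. The polytropic results at zero and high temperature are cases in which the two bounds \eqref{Eq:main} coincide. For gases at $T=0$ and for polytropic gases, the curvature of $c^2(\mu)$, when it has a definite sign, fixes the direction in which all the frequencies move. This settles the sign of their temperature dependence in the ideal quantum gases.

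Since the bounds involve no trial function, a measured frequency outside them shows that the assumed equation of state, or the hydrodynamic description itself, is incorrect. Our proofs do not cover traps which are anisotropic in the directions of the flow, damping, or the two-fluid regime of a superfluid at finite temperature.

\appendix

\section{Scalar equation and classification of the modes}
\label{App:scalar}

\emph{Reduction.} Write ${\bf r}\cdot{\bf v}=w(r)Y_l$ and $c^2\nabla\cdot{\bf v}=f(r)Y_l$, so that $u=nf$. The tangential part of Eq.~\eqref{Eq:v} gives the tangential velocity $-(f-w)\nabla Y_l/\omega^2$. The radial part and the definition of $f$ give
\begin{align}
\omega^2w&=-D(f-w)+(\gamma-1)yf,\label{Eq:radial}\\
yf&=(D+d-2)w+\eta(f-w).\label{Eq:div}
\end{align}
Let $h=Du/n=Df-\gamma yf$. Eliminating $Dw$ we find
\begin{equation}
\kappa w=-(h+\eta f).
\label{Eq:w}
\end{equation}
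For $\kappa\neq0$ we insert this in Eq.~\eqref{Eq:div} and obtain
\begin{equation}
(D+d-2)h=\left[L^2-(\kappa+\gamma\eta)y\right]f ,
\end{equation}
which is Eq.~\eqref{Eq:scalar}. The steps can be reversed, with $w$ defined by Eq.~\eqref{Eq:w}.

If $\kappa=0$, Eq.~\eqref{Eq:w} gives $u\propto r^{-\eta}$. This is singular for $\eta>0$, and for $\eta=0$ it is not normalizable (see below). Thus $u=0$, and Eq.~\eqref{Eq:radial} gives $w\propto r^{\omega^2}$. The regular velocity fields of this form are the surface modes.

\emph{Behavior at the edge.} Replace the square bracket in Eq.~\eqref{Eq:scalar} by any bounded smooth function $E(r)$. The logarithmic derivative $R=Du/u$ obeys
\begin{equation}
DR=F(R)\equiv-(R-l)(R+l+d-2)-y(E+\gamma R).
\label{Eq:Riccati}
\end{equation}
The regular solution has $R=l+O(r^2)$ at the origin. At each node of $u$, $R$ jumps from $-\infty$ to $+\infty$.

Define $\tau$ by $d\tau=y\,dr/r=-d\ln n/\gamma$, so that $\tau\to\infty$ at the edge, and let $W=R/y$. Then
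\begin{equation}
\frac{dW}{d\tau}=-W(W+Q)-\frac{Wd+E}{y}+\frac{L^2}{y^2}.
\end{equation}
Fix a small $\epsilon>0$. For large $\tau$ the right-hand side exceeds a positive constant when $-Q_e+\epsilon\le W\le-\epsilon$. It is smaller than a negative constant times $1+W^2$ when $W\ge\epsilon$ or $W\le-Q_e-\epsilon$. A solution which lies above $-Q_e+\epsilon$ at such a $\tau$ therefore has no further node and tends to zero. A solution below $-Q_e-\epsilon$ passes through one node and then does the same. Hence every solution has finitely many nodes, and either $W\to0$ or $W\to-Q_e$.

The radial norm of $u$ is
\begin{equation}
\int\frac{u^2}{K}r^{d-1}dr=\int\frac{r^{d-2}u^2}{n}\,d\tau=\int\frac{r^du^2}{K}\frac{d\tau}{y}.
\end{equation}
If $W\to0$, the second integrand grows exponentially in $\tau$. If $W\to-Q_e$, the logarithmic derivative of $r^du^2/K$ tends to $-Q_e$. Both the norm and $\int d{\bf r}\,|\nabla u|^2/n$ then converge, and by Eq.~\eqref{Eq:w} so does the kinetic energy. Finite energy is thus equivalent to
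\begin{equation}
R/y\to-Q_e .
\label{Eq:edge}
\end{equation}

\emph{Auxiliary eigenvalue problem.} For fixed $x>0$ set $\eta=L^2/x$ and
\begin{equation}
E=\sigma+d-2+(\gamma-1)\eta .
\label{Eq:sigma}
\end{equation}
This is a Sturm-Liouville problem with eigenvalue $\sigma$ and weight $1/K$. We have just shown that the edge is a limit point and that the equation is nonoscillatory for all $\sigma$. Standard oscillation theory \cite{Weidmann1987} then gives a discrete spectrum $\sigma_1(x)<\sigma_2(x)<\dots$, in which the $j$th eigenfunction has $j-1$ nodes. Moreover, the number of nodes of the regular solution equals the number of eigenvalues below $\sigma$. The physical modes are the solutions of $\sigma_j(x)=x$, with $\omega^2=x$.

We need the inequality
\begin{equation}
\int d{\bf r}\,\frac{|\nabla u|^2}{n}>(l+d-2)\int d{\bf r}\,\frac{\gamma u^2}{K},
\label{Eq:Hardy}
\end{equation}
valid for all normalizable $u\neq0$ of angular momentum $l$. It is trivial for $l+d\le2$. Otherwise, note that for $E=\gamma(l+d-2)$ the regular solution is $r^{2-d-l}\int_0^r n(r')\,r'^{\,2l+d-3}dr'$. It has no node and violates Eq.~\eqref{Eq:edge}. The corresponding operator is therefore strictly positive, which is Eq.~\eqref{Eq:Hardy}.

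For $L=0$, $\sigma_j$ does not depend on $x$. There is one mode for each $j$, and Eq.~\eqref{Eq:Hardy} together with $\int d{\bf r}\,|\nabla u|^2/n>0$ gives $\omega^2>l$ and $\kappa>0$.

For $L>0$ consider
\begin{equation}
\Phi_u(x)=x\int d{\bf r}\left\{\frac{|\nabla u|^2}{n}-\left[x+d-2+(\gamma-1)\eta\right]\frac{u^2}{K}\right\}.
\end{equation}
This is a concave quadratic function of $x$, and Eq.~\eqref{Eq:Hardy} states that $\Phi_u(l)>0$. In particular $\sigma_j(l)>l$. Suppose that $\sigma_j(x_0)=x_0$, with normalized eigenfunction $u$. Then $\Phi_u(x_0)=0$, and the Hellmann-Feynman theorem gives $\Phi_u'(x_0)=x_0[\sigma_j'(x_0)-1]$. By concavity this is negative if $x_0>l$ and positive if $x_0<l$. There is thus at most one root on each side of $l$. The upper root exists because $\sigma_j$ is bounded as $x\to\infty$. If $\gamma\not\equiv1$, the min-max principle gives $\sigma_j\to-\infty$ as $x\to0$, and the lower root exists too. If $\gamma\equiv1$, $\sigma_j$ is constant and there is no lower root. In all cases $\sigma_j(x)>x$ exactly when $x$ lies below the sound root and above the internal root, if the latter exists.

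\section{Proof of the bounds}
\label{App:bounds}

\emph{Comparison principle.} Fix $x$, and let $R$ belong to the eigenvalue $\sigma_j(x)$. Let $R_*(y)$, $0<y<\infty$, solve
\begin{multline}
y\left[2+(Q_*-\gamma_*)y\right]R_*'=-(R_*-l)(R_*+l+d-2)\\
-y\left[\sigma_*+d-2+(\gamma_*-1)\eta+\gamma_*R_*\right].
\label{Eq:reference}
\end{multline}
Here the prime is $d/dy$, $\sigma_*$ is a constant, and $Q_*$ and $\gamma_*$ may depend on $y$. We require that $R_*=l+O(y)$ at small $y$, that $R_*/y$ has a finite negative limit at large $y$, and that $R_*$ has exactly $j-1$ poles, all simple and with positive residue.

We evaluate $R_*$ on the profile $y(r)$ of the actual gas. Equations~\eqref{Eq:profile}, \eqref{Eq:Riccati} and \eqref{Eq:reference} show that it fails to satisfy the actual Riccati equation by the amount
\begin{multline}
G\equiv F(R_*)-DR_*\\
=y\left[\sigma_*-\sigma_j+(Q-Q_*)X-(\gamma-\gamma_*)Z\right],
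\label{Eq:G}
\end{multline}
where
\begin{equation}
X=-yR_*',\qquad Z=\eta+R_*-yR_*' .
\label{Eq:XZ}
\end{equation}
We claim that \emph{$G$ either takes both signs or vanishes identically}.

Suppose that $G\ge0$ and $G\not\equiv0$. On an interval free of poles of $R$ and $R_*$, define $\varphi>0$ by $D\ln\varphi=R_*$ and set $M=r^{d-2}|u|\varphi/n$. Then
\begin{equation}
D\left[M(R-R_*)\right]=MG\ge0 .
\label{Eq:Wronskian}
\end{equation}
At the origin $M(R-R_*)=O(r^{2l+d})$, so that $R\ge R_*$ for small $r$.

To pass through the poles we use continuous Pr\"ufer angles, $R=\cot\theta$ and $R_*=\cot\theta_*$, with the same value at $r=0$. They obey $D\theta=\Psi(\theta)$ and $D\theta_*=\Psi(\theta_*)+G\sin^2\theta_*$, where $\Psi(\theta)=-\sin^2\theta\,F(\cot\theta)$ is smooth in $\theta$. Hence
\begin{equation}
D(\theta_*-\theta)=C(r)(\theta_*-\theta)+G\sin^2\theta_*
\end{equation}
with continuous $C(r)$. It follows that $\theta_*\ge\theta$ everywhere, with strict inequality beyond any point where $G>0$. Near the edge both angles lie between $(j-1)\pi$ and $j\pi$. For $\theta_*$ this uses only $y\to\infty$, and $y(r)$ need not be monotonic. Thus $R>R_*$ near the edge, where $M(R-R_*)$ is then positive and nondecreasing.

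On the other hand $|R-R_*|=O(y)$, and $My=r^d|u|\varphi/K$. By Eqs.~\eqref{Eq:profile} and \eqref{Eq:edge}, $d\ln(My)/d\tau$ tends to the negative limit of $R_*/y$. Hence $M(R-R_*)\to0$, a contradiction. The case $G\le0$ is excluded in the same way, and the claim follows.

\emph{Constant coefficients.} Take constants $Q_*>0$ and $\gamma_*$, and set $b_*=Q_*-\gamma_*$, $t=r^2/2$ and $\lambda=l+d/2$. Equations~\eqref{Eq:profile} are solved by $c^2=1-b_*t$ and $K=(1-b_*t)^{Q_*/b_*}$, which is read as $e^{-Q_*t}$ if $b_*=0$. With $u=Kr^l\,\Pi(t)$ and $E=A+d-2$, the wave equation becomes
\begin{multline}
t(1-b_*t)\frac{d^2\Pi}{dt^2}+\left[\lambda-(Q_*+b_*+\lambda b_*)t\right]\frac{d\Pi}{dt}\\
+\frac{A-A_1}{2}\,\Pi=0 ,
\label{Eq:hypergeometric}
\end{multline}
where $A_j=A_j(Q_*,\gamma_*)$. The highest power shows that a polynomial solution of degree $j-1$ requires $A=A_j$. This gives Eq.~\eqref{Eq:dispersion}.

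Assume for the moment that $j=1$ or that
\begin{equation}
A_j-A_{j-1}=2\left[Q_*+b_*(2j-3+\lambda)\right]>0 ,
\label{Eq:admissible}
\end{equation}
which for $j\ge2$ is automatic if $b_*\ge0$. Then $A_1<\dots<A_j$, and polynomial solutions exist for all degrees up to $j-1$. Equation~\eqref{Eq:hypergeometric} is symmetric with weight $t^{\lambda-1}K$ on the interval where $t$ and $1-b_*t$ are positive. For two polynomials of degree $j-1$ and at most $j-2$ the boundary terms vanish. For $b_*<0$ this is ensured by Eq.~\eqref{Eq:admissible}, since the term at infinity is $O(t^{\lambda+Q_*/b_*+2j-3})$. The solution of degree $j-1$ is thus orthogonal to all polynomials of lower degree. It consequently has $j-1$ simple zeros $t_i$ inside the interval.

In the variable $y=2t/(1-b_*t)$ the logarithmic derivative of $u$ is
\begin{equation}
R_*(y)=l-Q_*y+\sum_{i=1}^{j-1}\frac{a_iy}{y-y_i},
\label{Eq:Rstar}
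\end{equation}
with $a_i=2/(1-b_*t_i)>0$ and $y_i=a_it_i>0$. It solves Eq.~\eqref{Eq:reference} with $\sigma_*=A_j-(\gamma_*-1)\eta$. This is an identity between rational functions, so it holds for all $y$, even when $b_*<0$ and the model covers only $y<2/|b_*|$. Inserting Eq.~\eqref{Eq:Rstar} in Eq.~\eqref{Eq:XZ} we find
\begin{equation}
\begin{split}
X&=Q_*y+\sum_i\frac{a_iy_i\,y}{(y-y_i)^2},\\
Z&=\eta+l+\sum_i\frac{a_i\,y^2}{(y-y_i)^2}.
\end{split}
\label{Eq:positive}
\end{equation}
Both functions are strictly positive, except that $Z=0$ for the breathing mode.

\emph{Upper bound.} Choose $(Q_*,\gamma_*)=(Q_+,\gamma_-)$. Then $b_*\ge Q_e-\gamma_e\ge0$, so the construction applies for all $j$. If $\sigma_j\ge\sigma_*$, each of the three contributions to Eq.~\eqref{Eq:G} is nonpositive, and by the comparison principle each vanishes identically. Hence $\sigma_j\le\sigma_*$, and equality requires $(Q-Q_*)X\equiv(\gamma-\gamma_*)Z\equiv0$. Conversely, if these products vanish, then $G=y(\sigma_*-\sigma_j)$ and so $\sigma_j=\sigma_*$. Setting $\sigma_j=x=\omega^2$ gives Eq.~\eqref{Eq:upper}.

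\emph{Lower bound.} With $(Q_*,\gamma_*)=(Q_-,\gamma_+)$ the same argument gives
\begin{equation}
\sigma_j\ge A_j-(\gamma_+-1)\eta
\label{Eq:sigmalower}
\end{equation}
for $j=1$ and whenever Eq.~\eqref{Eq:admissible} holds. For any other $j$ one has $A_j\le A_{j-1}$ and $\sigma_j>\sigma_{j-1}$, so Eq.~\eqref{Eq:sigmalower} follows by induction, with strict inequality. This proves Eq.~\eqref{Eq:lower}.

\emph{Proof of Eq.~\eqref{Eq:KqP}.} Keep the density profile and replace $K$ by $\tilde K=qP\ge K$. The new profile obeys Eq.~\eqref{Eq:profile} with $\tilde Q=q$ and $\tilde\gamma=\gamma\tilde K/K\ge1$. It satisfies (i) and (ii), because $\tilde K/K\to q/Q_e$ at the edge. Let $x$ be the squared frequency of the $j$th sound mode of the original gas. Then $\kappa>0$, and the quadratic form
\begin{equation}
\int d{\bf r}\left[\frac{|\nabla u|^2}{n}-\eta\frac{\gamma}{K}u^2-\kappa\frac{u^2}{K}\right]
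\end{equation}
has exactly $j-1$ negative directions. The replacement leaves $\gamma/K$ unchanged and can only increase the form. Hence $\tilde\sigma_j(x)\ge x$. The upper bound with $(Q_*,\gamma_*)=(q,1)$ now gives $x\le\tilde\sigma_j(x)\le A_j(q,1)$.

\section{Proof of monotonicity}
\label{App:monotonic}

We first check that $y$ increases with $r$, that is, $2+by>0$. If $c^2(\mu)$ is convex, then $b\ge Q_e-\gamma_e\ge0$. If it is concave, then
\begin{equation}
c^2(2+by)=2\left[c^2(\mu)+b\,(\mu_0-\mu)\right]\ge2c^2(\mu_0)>0 .
\end{equation}
Thus $y=2(\mu_0-\mu)/c^2(\mu)$ decreases with $\mu$ and increases with $\mu_0$. At fixed $y$, the local chemical potential therefore increases strictly with $\mu_0$.

Take as $R_*(y)$ the exact solution for a mode of a first cloud, with $\sigma_*=x=\omega^2$, and compare it with a second cloud of larger $\mu_0$. At equal $y$, the difference $b-b_*$ is positive in the convex case and negative in the concave case. The last two terms in the bracket of Eq.~\eqref{Eq:G} equal $(b-b_*)X$ at $T=0$ and $(b-b_*)Z$ for a polytropic gas. We show below that $X>0$ in the first case, and that $Z>0$ in the second unless the mode is the breathing mode. The comparison principle then gives, for the second cloud, $\sigma_j(x)>x$ in the convex case and $\sigma_j(x)<x$ in the concave case. By the last statement of Appendix~\ref{App:scalar}, this is the result of Sec.~\ref{Sec:monotonic}.

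From now on we drop the asterisk. We use the elementary fact that a solution of a first order equation cannot cross downward a level on which its derivative is nonnegative.

\emph{Zero temperature.} Here $\gamma=1$ and $E=\omega^2+d-2>0$, so at fixed $R$ the function $F$ is linear in $y$. Near the origin $R\simeq l-(E+l)y/(2l+d)$. Thus $R$ decreases there, as it does near every pole. Suppose that $X$ has a first zero $y_1$, where $R=R_1$. At that point $F=0$ and $\partial F/\partial y\ge0$. Hence $F(R_1)\ge0$ for all $y\ge y_1$, and $R$ never falls below $R_1$. This contradicts Eq.~\eqref{Eq:edge}, so $X>0$.

\emph{Polytropic gas.} Let $S=(R+\eta)/y$. Then $Z=-y^2S'$, and $S\to-q$ at the edge. The coefficient $\gamma$ cancels from the equation for $S$:
\begin{equation}
DS=H(S,y)\equiv-yS(S+q)+(2\eta-d)S-\kappa+\frac{\kappa\eta}{y}.
\label{Eq:S}
\end{equation}
For $l\ge1$, $S\simeq(l+\eta)/y$ decreases near the origin. For $l=0$ one finds $S\simeq S_0-S_0(S_0+q)y/(d+2)$, with $S_0=-\kappa/d$. The breathing mode has $\kappa=qd$, so all higher monopole modes have $S_0<-q$, and $S$ again decreases. It also decreases near every pole. Suppose that $Z$ has a first zero $y_1$, where $S=S_1$ and $H(S_1,y_1)=0$.

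For a sound mode $\kappa\eta\ge0$, and $H$ is convex in $y$. At the first zero
\begin{equation}
\frac{\partial H}{\partial y}=-S_1(S_1+q)-\frac{\kappa\eta}{y_1^2}\ge0 .
\end{equation}
This gives $S_1\ge-q$ and $H(S_1,y)\ge0$ for $y\ge y_1$, so $S$ never falls below $S_1$. Since $S\to-q$, we must have $S_1=-q$ and $\kappa\eta=0$. But then $H(-q,y)\equiv0$ and $S\equiv-q$, which contradicts the initial decrease.

For an internal wave $\kappa<0$, $L\ge1$ and $\eta>l+d-2\ge d/2$. Also $q\ge\gamma_e\ge1$. There are three cases.

(a) If $S_1\le-q$, then
\begin{equation}
H<-(2\eta-d)-\kappa=2-\eta-\omega^2\le2-2L\le0 ,
\end{equation}
so $H$ cannot vanish.

(b) If $-q<S_1\le0$, then $H(S_1,y)$ increases with $y$. Thus $S$ never falls below $S_1$ and cannot tend to $-q$.

(c) If $S_1>0$, consider the level $R=R_1$, where $U_1=R_1+\eta=y_1S_1>0$. On this level
\begin{equation}
yH=-(R_1-l)(R_1+l+d-2)-2U_1-y(\kappa+qU_1)
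\end{equation}
is linear in $y$ and vanishes at $y_1$. It is therefore nonnegative either for $y\ge y_1$ or for $0\le y\le y_1$. Wherever it is nonnegative, $DR=yH+U_1(2+by)>0$ on the level. In the first case $R$ stays above $R_1$, contrary to Eq.~\eqref{Eq:edge}. In the second case the value at $y=0$ implies $R_1<l$. Then $R$, which starts from $l$, cannot reach $R_1$ at any $y\le y_1$, contrary to $R(y_1)=R_1$.

Hence $Z>0$ on both branches.

\section{Sound velocity of the ideal quantum gases}
\label{App:ideal}

Let $\xi=\mu/T$, so that $c^2=qT\,p(\xi)/p'(\xi)$. Upper signs refer to fermions, and lower signs to bosons with $\xi<0$. We use a counting of sign changes familiar from the theory of total positivity \cite{Karlin1968}. Define
\begin{equation}
I^\alpha\phi(\xi)=\frac{1}{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}\phi(\xi-t)\,dt .
\end{equation}
Up to a constant factor $p=I^{a+1}\nu$, where $\nu=1/[2(\cosh\xi\pm1)]$ is the derivative of the occupation number.

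Let $\beta_0+\beta\xi$ be the tangent to $p/p'$ at an arbitrary point $\xi_1$, and set $\Delta=p-(\beta_0+\beta\xi)p'$. At $\xi_1$ one has $\Delta=\Delta'=0$ and $\Delta''=p'\,(p/p')''$. The identity $\xi I^{a+1}\nu'=I^{a+1}(\xi\nu')+(a+1)p$ gives $\Delta=I^{a+1}(\nu\psi)$, with
\begin{align}
\psi&=1-(a+1)\beta+(\beta_0+\beta\xi)\left[\tanh(\xi/2)\right]^{\pm1},\\
\psi'&=\frac{\beta(\sinh\xi\pm\xi)\pm\beta_0}{\cosh\xi\pm1}.
\end{align}
The function $\psi$ is not identically zero. Since $\sinh\xi\pm\xi$ is increasing, $\psi'$ changes sign at most once.

Let $\rho(t)$ be the value of $\nu\psi$ at $\xi_1-t$. The conditions $\Delta=\Delta'=0$ state that
\begin{equation}
\int_0^\infty t^a\rho\,dt=\int_0^\infty t^{a-1}\rho\,dt=0 ,
\end{equation}
so $\rho$ changes sign at least twice for $t>0$. It follows that $\beta\ne0$, that there are exactly two sign changes $t_1$ and $t_2$, and that $\rho$ has the sign of $\beta(t-t_1)(t-t_2)$. For $a>1$ we then have
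\begin{multline}
t_1t_2\,\Gamma(a-1)\,\Delta''(\xi_1)\\
=\int_0^\infty t^{a-2}(t-t_1)(t-t_2)\rho(t)\,dt ,
\end{multline}
which has the sign of $\beta$.

The first and second derivatives of $p/p'$ therefore never vanish and have the same sign. This sign is fixed by the virial expansion $p/p'=1\pm2^{-a}e^{\xi}+\dots$, and is positive for fermions and negative for bosons.

\end{document}
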